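\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pscale}{W^{(p)}}
\newcommand{\pqscale}{W^{(p+q)}}
\newcommand{\cH}{\mathcal{H}^{(p,q)}}
\newcommand{\cW}[1]{\mathcal{W}^{(p,q)}_{#1}}

\begin{document}

\title[A short proof of the Gu\'erin--Renaud formula]{Joint distribution of a
spectrally negative L\'evy process and its occupation time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gu\'erin and Renaud expressed in terms of scale functions the Laplace transform,
in $t$, of
$$
\e_x \left[ \ee^{-q\int_0^t \ind_{(0,a)}(X_s)\,\dd s} ; X_t \in \dd y \right] ,
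$$
where $X$ is a spectrally negative L\'evy process. We give a short proof of their
formula in full generality. Inserting the potential density of $X$ in the
Feynman--Kac equation produces a convolution equation with one unknown constant.
The equation is solved explicitly, and the constant is found from the
commutativity of convolution. The argument needs no two-sided exit identity, no
approximation and no distinction between bounded and unbounded variation.
\end{abstract}

\maketitle

\textit{Keywords:} Occupation times; Spectrally negative L\'evy processes; Scale
functions; Feynman--Kac equation; Step options

\tableofcontents

\section{Introduction}

The fraction of $[0,t]$ that a standard Brownian motion spends below the origin
follows L\'evy's arcsine law. A classical way to see this, due to Kac \cite{kac},
is to weight each path by an exponential of its occupation time, take a Laplace
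transform in $t$, and solve the linear equation satisfied by the result. For
Brownian motion with drift, see Akahori \cite{akahori} and Tak\'acs \cite{takacs}.

For a spectrally negative L\'evy process (SNLP) $X$, occupation times of
half-lines were studied in \cite{landriault}, and those of bounded intervals, up
to first-passage times, in \cite{loeffen}. Gu\'erin and Renaud \cite{GR} returned
to a fixed time horizon and computed the measure
\begin{equation}\label{eq:defv}
v_I(x,\dd y) = \int_0^\infty \ee^{-pt}\,
\e_x \left[ \ee^{-q\int_0^t \ind_I(X_s)\,\dd s} ; X_t \in \dd y \right] \dd t
\end{equation}
for $I=(0,a)$. Their formula is Theorem~\ref{main} below. To prove it, they
decompose paths of bounded variation at passage times, evaluate several overshoot
expectations, solve a linear system on each of three ranges of $y$, and reach
unbounded variation by approximation.

The simplest earlier proof known to us is part of the more general theory of Li
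and Palmowski \cite{LP}. They solve the two-sided exit problem under a
state-dependent killing rate, by means of Volterra equations, and deduce the
resolvent in a bounded interval. They then send the lower barrier to $-\infty$
and the upper barrier to $+\infty$. Finally they specialize the rate, and two
further scale function identities convert the outcome into Theorem~\ref{main};
see \cite[Section 3.1]{LP}. That theory has been extended to refracted processes
by Li and Zhou \cite{LZ} and to general additive functionals by Noba and P\'erez
\cite{NP}, again starting from a bounded interval.

In this paper, we show that the barriers are unnecessary. The potential density
of $X$ on the whole line is an exponential minus a scale function. In the
Feynman--Kac equation for $v_I$, the exponential contributes a single unknown
constant, and the scale function contributes a convolution operator with a known
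inverse. Applying this inverse gives the formula directly in the form stated in
\cite{GR}.

Several ingredients are borrowed. The reduction of a Feynman--Kac equation to a
Volterra equation with an unknown constant appears, for a bounded interval, in
the proof of \cite[Theorem 1]{LZ}, which adapts \cite{LP}; there, a boundary
condition fixes the constant. Treating a rank-one term as an unknown constant is
the Sherman--Morrison device of linear algebra. The potential-theoretic view of
scale functions is developed by Pistorius \cite{pistorius}, and the reflection
$y\mapsto a-y$ used below is visible in the restatement of the formula by Li and
Cai \cite{LC}. Our contribution is to run the argument on the whole line, in the
terminal variable $y$, and to fix the constant by commuting two convolutions.

\subsection{Occupation time options}

The motivation in \cite{GR} comes from the step options of Linetsky
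\cite{linetsky}, whose payoff decays exponentially with the time that an asset
price $S_0\ee^{X_t}$ spends below a barrier. The Laplace transform of the option
price, with respect to maturity, is an integral against $v_I$ with $I$ a
half-line. That case is obtained in \cite{GR} as a limit of
Theorem~\ref{main}. Our method gives it directly (Corollary~\ref{cor}), and the
pricing formulas of \cite[Section 4]{GR} then follow as they do there.

\medskip

Section 2 fixes notation and recalls two standard facts. Section 3 contains the
Feynman--Kac equation and the statements. Appendix A collects the technical
results, and Appendix B proves the theorem and its corollary.

\section{Spectrally negative L\'evy processes}

Throughout, $X=\{X_t, t\geq0\}$ is a L\'evy process without positive jumps whose
paths are not monotone. Under $\p_x$, with expectation $\e_x$, it starts from $x$;
the subscript is dropped when $x=0$. Its Laplace exponent
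$\psi(\lambda)=\log\e[\ee^{\lambda X_1}]$ is finite and convex on $[0,\infty)$,
real-analytic on $(0,\infty)$, and tends to infinity. For $p\geq0$, let $\Phi(p)$
be the largest root of $\psi(\lambda)=p$. If $p>0$, then $\Phi(p)>0$ and, by
convexity, $\psi'(\Phi(p))>0$. See \cite{kyprianou} for background.

\subsection{Scale functions and convolutions}

For $p\geq0$, the scale function $\pscale$ vanishes on $(-\infty,0)$, is
nonnegative and continuous on $[0,\infty)$, and is characterized by
\begin{equation}\label{eq:scale}
\int_0^\infty \ee^{-\lambda z}\,\pscale(z)\,\dd z = \frac{1}{\psi(\lambda)-p},
\qquad \lambda>\Phi(p).
\end{equation}

An integral whose upper limit is smaller than its lower limit is taken to be
zero. (Oriented integrals give the same values in the statements of Section 3,
because scale functions vanish on the negative half-line.) For locally bounded
Borel functions $f,g$ on $\reals$, put
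$$
(f*g)(r)=\int_0^r f(r-s)\,g(s)\,\dd s, \qquad r\in\reals .
$$
This product is commutative and associative. For $p,q\geq0$,
\begin{equation}\label{eq:conv}
q\,\pscale*\pqscale=\pqscale-\pscale ,
\end{equation}
since both sides vanish on $(-\infty,0)$, are continuous on $[0,\infty)$ and, by
\eqref{eq:scale}, have the same Laplace transform.

\subsection{The $p$-potential measure}

For $p>0$ and $x\in\reals$, it is classical that
\begin{equation}\label{eq:u}
\int_0^\infty \ee^{-pt}\,\p_x(X_t\in\dd y)\,\dd t = u(x-y)\,\dd y,
\quad\text{where}\quad
u(r)=\frac{\ee^{\Phi(p)r}}{\psi'(\Phi(p))}-\pscale(r);
\end{equation}
see \cite[Corollary 8.9]{kyprianou}. This is the only fluctuation identity we
use. To keep the paper self-contained, we derive it from \eqref{eq:scale} in
Appendix~\ref{app:u}.

\section{Main results}

From now on, $p>0$ and $q\geq0$ are fixed.

\subsection{A probabilistic decomposition}

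We begin with the Feynman--Kac equation for the measure \eqref{eq:defv}.

\begin{lemma}\label{lem:FK}
Let $I$ be an interval bounded from above and let $x\in\reals$. The finite measure
$v_I(x,\dd y)$ has a locally bounded density $y\mapsto v_I(x,y)$ such that, for
every $y\in\reals$,
\begin{equation}\label{eq:FK}
v_I(x,y)=u(x-y)-q\int_I v_I(x,z)\,u(z-y)\,\dd z .
\end{equation}
\end{lemma}

\begin{proof}
Put $A_t=q\int_0^t\ind_I(X_s)\,\dd s$, so that
$1=\ee^{-A_t}+q\int_0^t\ee^{-A_s}\ind_I(X_s)\,\dd s$. For a Borel set $B$, multiply
this by $\ee^{-pt}\ind_B(X_t)$, integrate over $t$ and take expectations.
Tonelli's theorem, the Markov property at time $s$ and \eqref{eq:u} give
\begin{align*}
\int_B u(x-y)\,\dd y
&= v_I(x,B)+q\int_0^\infty \ee^{-ps}\,
   \e_x\left[\ee^{-A_s}\ind_I(X_s)\int_B u(X_s-y)\,\dd y\right]\dd s\\
&= v_I(x,B)+q\int_B\int_I u(z-y)\,v_I(x,\dd z)\,\dd y ,
\end{align*}
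and each term is at most $1/p$. Hence
$v_I(x,y):=u(x-y)-q\int_I u(z-y)\,v_I(x,\dd z)$ is a density of $v_I(x,\dd y)$,
and it satisfies \eqref{eq:FK}. It is locally bounded because $u$ is bounded on
every half-line $(-\infty,M]$.
\end{proof}

\subsection{Joint distribution of the process and its occupation time}

We use the notation of \cite{loeffen,GR}. For $b,x\in\reals$, let
\begin{align}
\cW{b}(x)&=\pscale(x)+q\int_b^x\pqscale(x-z)\,\pscale(z)\,\dd z ,\label{eq:W}\\
\cH(x)&=\ee^{\Phi(p)x}
\left[1+q\int_0^x\ee^{-\Phi(p)z}\,\pqscale(z)\,\dd z\right].\label{eq:H}
\end{align}
The function $\mathcal{H}^{(p+q,-q)}$ is defined by \eqref{eq:H} with $(p,q)$
replaced by $(p+q,-q)$.

\begin{theorem}[Gu\'erin and Renaud {\cite[Theorem 1]{GR}}]\label{main}
Let $a>0$, $p>0$, $q\geq0$ and $x\in\reals$. As measures in $y\in\reals$,
\begin{align*}
\int_0^\infty &\ee^{-pt}\,
\e_x\left[\ee^{-q\int_0^t\ind_{(0,a)}(X_s)\,\dd s};X_t\in\dd y\right]\dd t\\
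&=\ee^{-\Phi(p)a}\left(
\frac{\cH(x)-q\int_a^x\pscale(x-z)\,\cH(z)\,\dd z}
     {\psi'(\Phi(p))+q\int_0^a\ee^{-\Phi(p)z}\,\cH(z)\,\dd z}\right)\\
&\qquad\times\left\{\cH(a-y)-q\int_0^{-y}\cH(a-y-z)\,\pscale(z)\,\dd z\right\}\dd y\\
&\quad-\left\{\cW{x-a}(x-y)
 -q\int_0^{-y}\cW{x-a}(x-y-z)\,\pscale(z)\,\dd z\right\}\dd y .
\end{align*}
\end{theorem}

Any other bounded interval reduces to this one by translation. For half-lines we
have the following, the case $q=0$ being \eqref{eq:u}.

\begin{corollary}[{\cite[Corollary 1]{GR}}]\label{cor}
Let $p,q>0$ and $b,x\in\reals$. The measure $v_{(-\infty,b)}(x,\dd y)$ has density
$$
\frac{\Phi(p+q)-\Phi(p)}{q}\,\mathcal{H}^{(p+q,-q)}(x-b)\,\cH(b-y)-\cW{x-b}(x-y).
$$
\end{corollary}

\appendix

\section{Technical results}

\subsection{A convolution operator}

For a locally bounded Borel function $f$ on $\reals$, define
$$
Rf=f+q\,\pqscale*f ,
$$
and put $E(r)=\ee^{\Phi(p)r}$. After a change of variable, the definitions
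\eqref{eq:H} and \eqref{eq:W} read
\begin{equation}\label{eq:RE}
RE=\cH, \qquad R\big[\pscale(b+\cdot)\big]=\cW{b}(b+\cdot).
\end{equation}

\begin{lemma}\label{lem:R}
Let $f,g$ be locally bounded Borel functions on $\reals$.
\begin{enumerate}
\item[(i)] We have $g=f+q\,\pscale*g$ if and only if $g=Rf$. The same equivalence
holds on any half-line $(-\infty,a]$.
\item[(ii)] For $a>0$ and $r\in\reals$,
$$
f(r)+q\int_0^a\pscale(r-s)\,Rf(s)\,\dd s
=Rf(r)-q\int_a^r\pscale(r-s)\,Rf(s)\,\dd s .
$$
\item[(iii)] We have $g*(Rf)=(Rg)*f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composing $R$ with the map $g\mapsto g-q\,\pscale*g$, in either order, gives
$$
g\mapsto g+q\big(\pqscale-\pscale-q\,\pscale*\pqscale\big)*g ,
$$
which is the identity by \eqref{eq:conv}. For both maps, the value at $r$ depends
only on the input on $(-\infty,r]$. This proves (i). Since $\pscale(r-s)=0$ for
$s>r$, the two integrals in (ii) add up to $(\pscale*Rf)(r)$, so (ii) follows
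from (i). Both sides of (iii) equal $g*f+q\,\pqscale*g*f$.
\end{proof}

\subsection{Proof of the classical formula (\ref{eq:u})}\label{app:u}

A reader who accepts \eqref{eq:u} may skip this standard argument. By
translation, take $x=0$. Let $U$ be the measure on the left of \eqref{eq:u}, and
write $\Phi=\Phi(p)$.

For $y>0$, let $\tau=\inf\{t>0\colon X_t>y\}$. There are no positive jumps, so
$X_\tau=y$ on $\{\tau<\infty\}$. Optional stopping of the martingale
$\ee^{\Phi X_t-pt}$, which is at most $\ee^{\Phi y-pt}$ up to time $\tau$, gives
$\e[\ee^{-p\tau};\tau<\infty]=\ee^{-\Phi y}$. By the strong Markov property,
$U((y,\infty))=\ee^{-\Phi y}\,U((0,\infty))$. Thus $U(\dd y)=k\,\ee^{-\Phi y}\dd y$
on $(0,\infty)$ for some constant $k$.

Let $L(\lambda)=\int_{(-\infty,0]}\ee^{\lambda y}\,U(\dd y)$. For $0<\lambda<\Phi$
we have $\psi(\lambda)<p$, and so
$L(\lambda)+k/(\Phi-\lambda)=\int_\reals\ee^{\lambda y}\,U(\dd y)
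=1/(p-\psi(\lambda))$. That is,
$$
(p-\psi(\lambda))\,\big\{(\Phi-\lambda)L(\lambda)+k\big\}=\Phi-\lambda .
$$
Both sides are real-analytic on $(0,\infty)$, so this holds for all $\lambda>0$.
Differentiating at $\lambda=\Phi$ gives $k=1/\psi'(\Phi)$. For $\lambda>\Phi$ we
obtain, by \eqref{eq:scale},
$$
L(\lambda)=\frac{k}{\lambda-\Phi}-\frac{1}{\psi(\lambda)-p}
=\int_0^\infty\ee^{-\lambda r}u(r)\,\dd r .
$$
Uniqueness of Laplace transforms gives $U(\dd y)=u(-y)\,\dd y$ on $(-\infty,0]$ as
well. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{main}}

Put $m(r)=v_{(0,a)}(x,a-r)$. With $y=a-r$ and $z=a-s$, Equation \eqref{eq:FK}
becomes $m(r)=u(x-a+r)-q\int_0^a u(r-s)\,m(s)\,\dd s$. Insert the expression
\eqref{eq:u} for $u$ and collect the multiples of $E(r)$. For all $r\in\reals$,
\begin{equation}\label{eq:m}
m(r)=f(r)+q\int_0^a\pscale(r-s)\,m(s)\,\dd s,
\qquad f(r):=\kappa E(r)-\pscale(x-a+r),
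\end{equation}
where the constant $\kappa$ is given by
\begin{equation}\label{eq:kappa}
\kappa\,\ee^{\Phi(p)a}\,\psi'(\Phi(p))=\ee^{\Phi(p)x}-q\,(E*m)(a).
\end{equation}

\medskip\noindent\textbf{Step 1: the density.}
On $(-\infty,a]$, Equation \eqref{eq:m} says that $m=f+q\,\pscale*m$. Hence $m=Rf$
there, by Lemma~\ref{lem:R}(i). Substituting this under the integral in
\eqref{eq:m} and using Lemma~\ref{lem:R}(ii), we get
$m(r)=Rf(r)-q\int_a^r\pscale(r-s)\,Rf(s)\,\dd s$ for all $r\in\reals$. With $r=a-y$
and $s=a-y-z$, this is
$$
v_{(0,a)}(x,y)=Rf(a-y)-q\int_0^{-y}Rf(a-y-z)\,\pscale(z)\,\dd z .
$$
By \eqref{eq:RE}, $Rf(r)=\kappa\,\cH(r)-\cW{x-a}(x-a+r)$. So we have the formula of
the theorem, with $\kappa$ as the factor in front of the first pair of braces.

\medskip\noindent\textbf{Step 2: the constant.}
Since $m=Rf$ on $[0,a]$, Lemma~\ref{lem:R}(iii) and \eqref{eq:RE} give
\begin{align*}
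(E*m)(a)&=(\cH*f)(a)\\
&=\kappa\,\ee^{\Phi(p)a}\int_0^a\ee^{-\Phi(p)z}\,\cH(z)\,\dd z
-\int_0^a\pscale(x-z)\,\cH(z)\,\dd z .
\end{align*}
Therefore \eqref{eq:kappa} becomes
\begin{align*}
\kappa\,\ee^{\Phi(p)a}
&\left(\psi'(\Phi(p))+q\int_0^a\ee^{-\Phi(p)z}\,\cH(z)\,\dd z\right)\\
&=\ee^{\Phi(p)x}+q\int_0^a\pscale(x-z)\,\cH(z)\,\dd z\\
&=\cH(x)-q\int_a^x\pscale(x-z)\,\cH(z)\,\dd z ,
\end{align*}
where the last equality is Lemma~\ref{lem:R}(ii) applied to $E$. The coefficient
of $\kappa$ is strictly positive, and dividing by it gives the factor stated in
the theorem. \qed

\subsection{Proof of Corollary~\ref{cor}}

By translation, take $b=0$, and put $m(r)=v_{(-\infty,0)}(x,-r)$, an integrable
function. As above, \eqref{eq:FK} and \eqref{eq:u} give, now on all of $\reals$,
$$
m=f+q\,\pscale*m, \qquad f(r):=\kappa E(r)-\pscale(x+r),
$$
for some constant $\kappa$. Hence $m(r)=Rf(r)=\kappa\,\cH(r)-\cW{x}(x+r)$.

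To find $\kappa$, take Laplace transforms on $[0,\infty)$ at
$\theta=\Phi(p+q)>\Phi(p)$. By \eqref{eq:scale}, the transform of $q\pscale$ at
$\theta$ equals $1$. The transform of $m$ therefore cancels, leaving
$$
0=\int_0^\infty\ee^{-\theta r}f(r)\,\dd r
=\frac{\kappa}{\theta-\Phi(p)}
-\ee^{\theta x}\left(\frac1q-\int_0^x\ee^{-\theta z}\,\pscale(z)\,\dd z\right).
$$
Thus $\kappa=(\theta-\Phi(p))\,\mathcal{H}^{(p+q,-q)}(x)/q$, and it remains to set
$r=-y$. \qed

\end{document}
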